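\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Slo}{\underline{S}}
\newcommand{\Sup}{\overline{S}}

\title{A short proof of existence and uniqueness of minimax solutions for
path-dependent Hamilton--Jacobi equations in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bayraktar, Gomoyunov, and Keller
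[arXiv:2509.16015] that the terminal-value problem for a path-dependent
Hamilton--Jacobi equation with a monotone, coercive operator has exactly one
minimax solution on the whole path space. The hypotheses and the conclusion are
unchanged. In the comparison argument, the supremum distance between two
histories is constrained instead of penalized. The usual quadratic penalty then
suffices, and no smooth substitute for the supremum norm or functional chain
rule is needed. The argument assumes no semi-continuity, so it also proves that
the function given by Perron's method is continuous. Beyond elementary analysis,
we use only three textbook facts about evolution equations.
\end{abstract}

\section{Introduction}

This paper concerns minimax solutions of first-order path-dependent
Hamilton--Jacobi equations that contain a nonlinear monotone operator on a
Gelfand triple. Bayraktar, Gomoyunov, and Keller \cite[Theorem 3.1]{BGK} proved
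that the terminal-value problem has a unique such solution, for Hamiltonians
whose dependence on the path is controlled only in the supremum norm. Our aim is
to prove their theorem by more elementary means.

Minimax solutions are due to Subbotin (see \cite{Subbotin}) and were carried
over to path-dependent equations by Lukoyanov (see \cite{Lukoyanov} and the
survey \cite{GL}). Bayraktar and Keller \cite{BK} developed the
infinite-dimensional theory. Their scheme, which \cite{BGK} follows, obtains
comparison through viscosity subsolutions of a doubled equation. It obtains
existence by comparing the semi-continuous envelopes of a Perron function on a
compact set of paths. In \cite{BGK}, these local solutions are then patched
together.

The main obstacle lies in the comparison step. The penalty
$\lambda|x(t)-y(t)|^2$ does not control the quantity
$\lambda|x(t)-y(t)|\max_{s\le t}|x(s)-y(s)|$, which comes from the Hamiltonian.
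The known remedy is a smooth functional equivalent to the squared supremum norm,
found by Zhou \cite{Zhou} and applied to minimax solutions in finite dimensions
in \cite{GLP}. To use it on a Gelfand triple one must prove a chain rule for it,
and this occupies \cite[Section 4]{BGK}. Later finite-dimensional work, under
other hypotheses, also relies on special functionals: a Lyapunov--Krasovskii
functional in \cite{G1} and an extension of Zhou's functional in \cite{G2}.

We keep the quadratic penalty and maximize only over the tube of pairs with
$\max_{s\le t}|x(s)-y(s)|\le\eps$, where $\lambda\eps^2$ is a small fixed
number. The troublesome quantity is then small on the whole tube. At a near
maximum, the penalty forces $|x(t)-y(t)|<\eps/2$. The histories may well have
touched the boundary of the tube earlier. This does no harm, because the
argument only continues the paths forward in time, and short continuations stay
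in the tube. The only differentiation formula needed is the one for
$|x(t)-y(t)|^2$.

The existence proof becomes shorter as well. Our comparison result applies to
functions with no regularity and compares their values at nearby paths. We can
therefore run Perron's method once, on the whole path space, and obtain
continuity by comparing the resulting function with itself. This removes the
envelopes, the continuous dependence of trajectory sets on their initial data
\cite[Proposition 2.12]{BK}, and the patching. A switching argument then gives
the trajectory required by the definition of a solution, without using the
connectedness of the trajectory sets.

Several ingredients are classical. Taking the least supersolution and testing it
against the value of a control problem is the existence method of
\cite{Subbotin,Lukoyanov} and \cite[Section 5]{BK}. Bounding a penalty by the
difference of two close suprema is a device of viscosity theory
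\cite[Proposition 3.7]{CIL}. Freezing the direction $x(t)-y(t)$ over a short
time step is in the spirit of the extremal shift of Krasovskii and Subbotin
\cite{KS}. The contribution here is the tube argument and the shortening of the
whole proof that it allows.

\section{Setting}

We adopt the framework of \cite[Section 2]{BGK}. Let $H$ be a separable Hilbert
space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $V$ be a
separable reflexive Banach space with norm $\|\cdot\|$, embedded densely and
compactly in $H$. Thus $V\subset H\subset V^*$, and the duality pairing
$\langle\cdot,\cdot\rangle$ agrees with $(\cdot,\cdot)$ on $H\times V$. The norm
of $V^*$ is $\|\cdot\|_*$. Let $T>0$, $p\ge2$, and $q=p/(p-1)$.

Write $\cC:=C([0,T],H)$, with norm $\|\cdot\|_\infty$, and
$\|x\|_t:=\max_{0\le s\le t}|x(s)|$. Unless stated otherwise, continuity on
$[0,T]\times\cC$ refers to the pseudometric
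\[
  \mathbf d_\infty((t,x),(\tau,y))
  :=|t-\tau|+\|x(\cdot\wedge t)-y(\cdot\wedge\tau)\|_\infty .
\]
A continuous function is also continuous for the product metric. It is moreover
\emph{non-anticipating}: its value at $(t,x)$ depends only on $t$ and
$x|_{[0,t]}$. A \emph{modulus} is a non-decreasing function
$m\colon[0,\infty)\to[0,\infty)$ with $m(0+)=0$.

The data are $A\colon[0,T]\times V\to V^*$,
$F\colon[0,T]\times\cC\times H\to\R$, and $h\colon\cC\to\R$. The following
hypotheses are in force throughout.

\medskip\noindent
$\mathbf H(A)$: The function $\langle A(\cdot,x),v\rangle$ is measurable for all
$x,v\in V$. There are $a_1\in L^q(0,T;\R_+)$, $c_1\ge0$, and $c_2>0$ such that,
for a.e.\ $t$ and all $x,y,v\in V$, the function
$s\mapsto\langle A(t,x+sy),v\rangle$ is continuous on $[0,1]$ and
\begin{gather*}
  \langle A(t,x)-A(t,y),x-y\rangle\ge0,\\
  \|A(t,x)\|_*\le a_1(t)+c_1\|x\|^{p-1},\qquad
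  \langle A(t,x),x\rangle\ge c_2\|x\|^p .
\end{gather*}

Let $W_{pq}(t_0,T):=\{x\in L^p(t_0,T;V):x'\in L^q(t_0,T;V^*)\}$, normed by the
sum of the norms of $x$ and $x'$.

\begin{definition}
For $L\ge0$ and $(t_0,x_0)\in[0,T)\times\cC$, the set $\cX^L(t_0,x_0)$ consists
of the paths $x\in\cC$ such that $x=x_0$ on $[0,t_0]$,
$x|_{(t_0,T)}\in W_{pq}(t_0,T)$, and the function $f^x:=x'+A(\cdot,x(\cdot))$
lies in $L^2(t_0,T;H)$ and satisfies
\[
  |f^x(s)|\le L(1+\|x\|_s)\quad\text{for a.e. }s\in[t_0,T].
\]
\end{definition}

\noindent
$\mathbf H(F)$: (i) $F$ is continuous.

(ii) For some $L_0\ge0$ and all $t\in[0,T]$, $x\in\cC$, and $z,\zeta\in H$,
\[
  |F(t,x,z)-F(t,x,\zeta)|\le L_0(1+\|x\|_t)\,|z-\zeta| .
\]

(iii) Each set $\cX^L(t_0,x_0)$ admits a modulus $m=m_{L,t_0,x_0}$ such that,
for all $x,y$ in this set, $t\in[t_0,T]$, and $\lambda>0$,
\begin{multline*}
  F\bigl(t,x,\lambda(x(t)-y(t))\bigr)-F\bigl(t,y,\lambda(x(t)-y(t))\bigr)\\
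  \le m\bigl(\lambda|x(t)-y(t)|\,\|x-y\|_t+\|x-y\|_t\bigr).
\end{multline*}

\noindent
$\mathbf H(h)$: $h$ is continuous.

\medskip
The problem under study is
\begin{equation}\label{TVP}
\begin{aligned}
  \partial_tu-\langle A(t,x(t)),\partial_xu\rangle+F(t,x,\partial_xu)&=0
    &&\text{on }[0,T)\times\cC,\\
  u(T,\cdot)&=h&&\text{on }\cC .
\end{aligned}
\end{equation}
The path derivatives in \eqref{TVP} appear neither in the definition of a
minimax solution nor in our proofs.

The operator $A$ enters only through the following known properties of its
trajectories (cf.\ \cite[Section 2.2 and Appendix A]{BK}). For completeness,
they are proved in Appendix~\ref{S:appendix}.

\begin{proposition}\label{P:paths}
Let $L\ge0$, $(t_0,x_0)\in[0,T)\times\cC$, and $K:=\cX^L(t_0,x_0)$.
\begin{enumerate}
\item[\rm(i)] If $x\in K$ and $t\in[t_0,T)$, then $x\in\cX^L(t,x)\subset K$.
\item[\rm(ii)] If $x,y\in K$ and $t_0\le t\le\tau\le T$, then
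\begin{equation}\label{energy}
  \tfrac12|x(\tau)-y(\tau)|^2-\tfrac12|x(t)-y(t)|^2
  \le\int_t^\tau\bigl(f^x(s)-f^y(s),x(s)-y(s)\bigr)\,ds .
\end{equation}
\item[\rm(iii)] For every $e\in H$ with $|e|\le1$, some $x\in K$ satisfies
$f^x(s)=L(1+\|x\|_s)e$ for a.e.\ $s\in[t_0,T]$. In particular, $K$ is
non-empty.
\item[\rm(iv)] The set $K$ is compact in $\cC$. If $x_n\to x$ in $K$, then
$f^{x_n}\to f^x$ weakly in $L^2(t_0,T;H)$.
\end{enumerate}
\end{proposition}

\section{Minimax and relaxed solutions}

We first state the theorem. We then introduce the auxiliary notion of solution
used in its proof, which is given in Section~\ref{S:proof} after the comparison
result of Section~\ref{S:comparison}.

\subsection{Minimax solutions}

For $z\in H$, $x\in\cX^L(t_0,x_0)$, and $t_0\le t\le\tau\le T$, put
\[
  I^z_{t,\tau}(x):=\int_t^\tau\bigl(F(s,x,z)-(f^x(s),z)\bigr)\,ds .
\]
This number depends on $x$ only through $x|_{[0,\tau]}$.

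\begin{definition}[{\cite[Definition 3.1]{BGK}}]\label{D:minimax}
Let $L\ge0$. A function $u\colon[0,T]\times\cC\to\R$ is a \emph{minimax
$L$-solution} of \eqref{TVP} if
\begin{enumerate}
\item[(a)] its restriction to $[t^*,T]\times\cX^{L^*}(t^*,x^*)$ is continuous
for all $L^*\ge0$ and $(t^*,x^*)\in[0,T)\times\cC$;
\item[(b)] $u(T,\cdot)=h$;
\item[(c)] for each $(t_0,x_0,z)\in[0,T)\times\cC\times H$, some
$x\in\cX^L(t_0,x_0)$ satisfies
\begin{equation}\label{characteristic}
  u(t_0,x_0)=I^z_{t_0,t}(x)+u(t,x)\quad\text{for all }t\in[t_0,T].
\end{equation}
\end{enumerate}
It is a \emph{minimax solution} if this holds for some $L\ge0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.1]{BGK}}]\label{T:main}
Under $\mathbf H(A)$, $\mathbf H(F)$, and $\mathbf H(h)$, problem \eqref{TVP}
has exactly one minimax solution. This solution is a minimax $L_0$-solution,
with $L_0$ as in $\mathbf H(F)${\rm(ii)}.
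\end{theorem}

\subsection{Relaxed solutions}

Fix $L\ge0$. For $z\in H$, $0\le t<\tau\le T$, and
$g\colon\cC\to[-\infty,\infty]$, define
\[
  \Slo^z_{t,\tau}g(x):=\inf_{y\in\cX^L(t,x)}\bigl(I^z_{t,\tau}(y)+g(y)\bigr),
  \qquad
  \Sup^z_{t,\tau}g(x):=\sup_{y\in\cX^L(t,x)}\bigl(I^z_{t,\tau}(y)+g(y)\bigr).
\]
Both expressions are monotone in $g$ and depend on $x$ only through
$x|_{[0,t]}$. From now on, $u_t$ stands for the function $u(t,\cdot)$.

\begin{definition}\label{D:relaxed}
A function $u\colon[0,T]\times\cC\to[-\infty,\infty]$ is a \emph{relaxed
$L$-subsolution} if
\[
  u_T\le h\quad\text{and}\quad u_t\le\Sup^z_{t,\tau}u_\tau
  \quad\text{for all }z\in H,\ 0\le t<\tau\le T,
\]
and a \emph{relaxed $L$-supersolution} if
\[
  u_T\ge h\quad\text{and}\quad u_t\ge\Slo^z_{t,\tau}u_\tau
  \quad\text{for all }z\in H,\ 0\le t<\tau\le T.
\]
A \emph{relaxed $L$-solution} is a function with both properties.
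\end{definition}

These are the familiar two-time inequalities of minimax theory
(cf.\ \cite[Lemma 3.6]{BK} and \cite[Section 3]{GLP}), with no regularity
imposed. They persist when $L$ is increased, because the sets $\cX^L(t,x)$ grow
with $L$. By \eqref{characteristic}, a minimax $L$-solution is a relaxed
$L$-solution. Every relaxed $L$-solution is real-valued. Indeed,
$\Slo^0_{t,T}h\le u_t\le\Sup^0_{t,T}h$ for $t<T$, and these bounds are finite
because $F$ and $h$ are continuous and $\cX^L(t,x)$ is non-empty and compact.

\begin{lemma}\label{L:operators}
Let $g\colon\cC\to[-\infty,\infty]$, $z,\zeta\in H$, and $0\le t<\tau\le T$.
\begin{enumerate}
\item[\rm(i)] If $t<s<\tau$, then
$\Slo^z_{t,s}\Slo^z_{s,\tau}g=\Slo^z_{t,\tau}g$ and
$\Sup^z_{t,s}\Sup^z_{s,\tau}g=\Sup^z_{t,\tau}g$.
\item[\rm(ii)] If $L\ge L_0$, then $\Slo^\zeta_{t,\tau}g\le\Sup^z_{t,\tau}g$.
\end{enumerate}
\end{lemma}

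\begin{proof}
(i) By Proposition~\ref{P:paths}(i), $\cX^L(t,x)$ is the union of the sets
$\cX^L(s,y)$ over $y\in\cX^L(t,x)$. For $\bar y\in\cX^L(s,y)$ we have
$I^z_{t,s}(y)+I^z_{s,\tau}(\bar y)=I^z_{t,\tau}(\bar y)$. Both identities
follow.

(ii) Choose $e$ with $|e|\le1$ and $(e,\zeta-z)=|\zeta-z|$. Given $x\in\cC$,
let $y\in\cX^L(t,x)$ be the path from Proposition~\ref{P:paths}(iii). By
$\mathbf H(F)$(ii),
\[
  F(s,y,\zeta)-F(s,y,z)\le L(1+\|y\|_s)|\zeta-z|=(f^y(s),\zeta-z)
  \quad\text{for a.e. }s\in[t,T].
\]
Hence $\Slo^\zeta_{t,\tau}g(x)\le I^\zeta_{t,\tau}(y)+g(y)
\le I^z_{t,\tau}(y)+g(y)\le\Sup^z_{t,\tau}g(x)$.
\end{proof}

\section{Comparison in a tube}\label{S:comparison}

Fix $L\ge0$ and $(t_0,x_0)\in[0,T)\times\cC$. Let $K:=\cX^L(t_0,x_0)$ and
$m:=m_{L,t_0,x_0}$. Since $K$ is compact, it is bounded and equicontinuous, and
$h$ is uniformly continuous on it. So there is a modulus $\rho$ with
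\[
  |x(s)-x(t)|\le\rho(|s-t|),\qquad |h(x)-h(y)|\le\rho(\|x-y\|_\infty)
\]
for all $x,y\in K$ and $s,t\in[0,T]$. There is also an $R>0$ such that, for all
$x\in K$ and $s\in[t_0,T]$,
\[
  |F(s,x,0)|\le R,\qquad (L+L_0)(1+\|x\|_\infty)\le R .
\]
Thus, for $x\in K$, we have $|I^0_{t,\tau}(x)|\le R(\tau-t)$, and the integrand
of $I^z_{t,\tau}(x)$ is $R$-Lipschitz in $z$ for a.e.\ $s$. For $r>0$, define
the tube
\[
  \Delta_r:=\{(t,x,y)\in[t_0,T]\times K\times K:\|x-y\|_t\le r\}.
\]

\begin{proposition}\label{P:comparison}
Let $u$ be a relaxed $L$-subsolution and $v$ a relaxed $L$-supersolution, both
real-valued. Then
\[
  \lim_{r\to0^+}\ \sup_{(t,x,y)\in\Delta_r}\bigl(u(t,x)-v(t,y)\bigr)\le0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a bound from the terminal condition.}
Let $(t,x,y)\in\Delta_r$ with $t<T$. Any $\bar x\in\cX^L(t,x)$ and
$\bar y\in\cX^L(t,y)$ lie in $K$ and satisfy
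$\|\bar x-\bar y\|_\infty\le r+2\rho(T-t)$. Definition~\ref{D:relaxed} with
$z=0$ and $\tau=T$ therefore gives
\begin{equation}\label{terminal}
  u(t,x)-v(t,y)\le\rho\bigl(r+2\rho(T-t)\bigr)+2R(T-t).
\end{equation}
This also holds for $t=T$, because $u_T\le h\le v_T$.

\smallskip
\emph{Step 2: choice of parameters.}
Fix $\eta>0$ and put
\[
  w(t,x,y):=u(t,x)-v(t,y)-4\eta(T-t),\qquad
  M_r:=\sup_{\Delta_r}w,\qquad M:=\lim_{r\to0^+}M_r .
\]
The numbers $M_r$ are finite by \eqref{terminal} and are non-decreasing in $r$.
It suffices to prove $M\le0$, since the limit in the statement is then at most
$4\eta T$, and $\eta$ is arbitrary.

Suppose that $M>0$. Choose $\gamma\in(0,M/2)$ with $m(17\gamma)\le\eta$, and
then $\eps\in(0,\gamma]$ with
\begin{equation}\label{eps}
  M_\eps\le M+\gamma,\qquad
  \rho\bigl(\eps+2\rho(\eps)\bigr)+2R\eps\le\gamma .
\end{equation}
Set $\lambda:=16\gamma/\eps^2$, so that $m(\lambda\eps^2+\eps)\le\eta$. Finally,
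choose $\delta\in(0,\eps]$ with
\begin{equation}\label{delta}
  \eta\delta\le\gamma,\qquad 4\rho(\delta)\le\eps,\qquad
  4R\lambda\rho(\delta)\le\eta .
\end{equation}

\smallskip
\emph{Step 3: location of a near maximum.}
Let
\[
  \Phi(t,x,y):=w(t,x,y)-\frac\lambda2|x(t)-y(t)|^2,\qquad
  N:=\sup_{\Delta_\eps}\Phi\le M_\eps .
\]
For $0<r\le\eps$ we have $N\ge M_r-\lambda r^2/2$, and so $N\ge M$. Pick
$(t,x,y)\in\Delta_\eps$ with
\begin{equation}\label{nearmax}
  \Phi(t,x,y)>N-\eta\delta\ge M-\gamma .
\end{equation}
Then $u(t,x)-v(t,y)>M-\gamma>\gamma$, so \eqref{terminal} and \eqref{eps} force
$T-t>\eps\ge\delta$. Moreover,
\[
  \frac\lambda2|x(t)-y(t)|^2=(w-\Phi)(t,x,y)<(M+\gamma)-(M-\gamma)=2\gamma,
\]
that is, $|x(t)-y(t)|<\eps/2$.

\smallskip
\emph{Step 4: one step forward.}
Put $\tau:=t+\delta$ and $z:=\lambda(x(t)-y(t))$. By
Definition~\ref{D:relaxed}, there are $\bar x\in\cX^L(t,x)$ and
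$\bar y\in\cX^L(t,y)$ with
\begin{equation}\label{step}
  u(t,x)-v(t,y)\le u(\tau,\bar x)-v(\tau,\bar y)
  +I^z_{t,\tau}(\bar x)-I^z_{t,\tau}(\bar y)+\eta\delta .
\end{equation}
Both paths lie in $K$. Their difference $d:=\bar x-\bar y$ satisfies
$\|d\|_t\le\eps$, $|d(t)|<\eps/2$, and
\[
  |d(s)-d(t)|\le2\rho(\delta)\le\eps/2,\qquad s\in[t,\tau].
\]
Hence $\|d\|_\tau\le\eps$, and so $(\tau,\bar x,\bar y)\in\Delta_\eps$.

Replacing $z=\lambda d(t)$ by $\lambda d(s)$ changes each of the two integrands
in \eqref{step} by at most $2R\lambda\rho(\delta)\le\eta/2$. Using
$\mathbf H(F)$(iii) and \eqref{energy}, we get
\begin{align*}
  I^z_{t,\tau}(\bar x)-I^z_{t,\tau}(\bar y)
  &\le\eta\delta+\int_t^\tau
     \bigl(F(s,\bar x,\lambda d(s))-F(s,\bar y,\lambda d(s))\bigr)\,ds\\
  &\qquad-\lambda\int_t^\tau\bigl(f^{\bar x}(s)-f^{\bar y}(s),d(s)\bigr)\,ds\\
  &\le\eta\delta+\delta\,m(\lambda\eps^2+\eps)
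     -\frac\lambda2|d(\tau)|^2+\frac\lambda2|d(t)|^2 .
\end{align*}
Since $m(\lambda\eps^2+\eps)\le\eta$, substitution in \eqref{step} yields
\[
  u(t,x)-v(t,y)-\frac\lambda2|d(t)|^2
  \le u(\tau,\bar x)-v(\tau,\bar y)-\frac\lambda2|d(\tau)|^2+3\eta\delta .
\]
The remaining term $-4\eta(T-t)$ of $\Phi$ increases by $4\eta\delta$ from $t$
to $\tau$. Therefore
$\Phi(\tau,\bar x,\bar y)\ge\Phi(t,x,y)+\eta\delta>N$ by \eqref{nearmax}. This
contradicts $(\tau,\bar x,\bar y)\in\Delta_\eps$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We construct a relaxed solution and then verify conditions (a) and (c) of
Definition~\ref{D:minimax} for it.

\begin{lemma}\label{L:Perron}
There exists a non-anticipating relaxed $L_0$-solution.
\end{lemma}

\begin{proof}
Take $L=L_0$. Let $\mathcal U$ be the set of all non-anticipating relaxed
$L_0$-supersolutions, and let $u$ be its pointwise infimum. The function equal
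to $h$ at time $T$ and to $+\infty$ before $T$ belongs to $\mathcal U$, so
$u_T=h$. Every $v\in\mathcal U$ satisfies
$v_t\ge\Slo^z_{t,\tau}v_\tau\ge\Slo^z_{t,\tau}u_\tau$. Taking the infimum over
$v$ shows that $u\in\mathcal U$.

Now fix $\tau\in(0,T]$ and $z\in H$, and define a non-anticipating function $v$
by
\[
  v_t:=\Sup^z_{t,\tau}u_\tau\quad\text{for }t<\tau,\qquad
  v_t:=u_t\quad\text{for }t\ge\tau .
\]
We claim that $v\in\mathcal U$. As $v_T=h$, we must check that
$v_t\ge\Slo^\zeta_{t,s}v_s$ for all $\zeta\in H$ and $t<s$. If $\tau\le t$, this
holds because $u\in\mathcal U$. If $s\le\tau$, the definition of $v$ and
Lemma~\ref{L:operators} give
\[
  v_t=\Sup^z_{t,s}v_s\ge\Slo^\zeta_{t,s}v_s .
\]
If $t<\tau<s$, these two cases and Lemma~\ref{L:operators}(i) give
\[
  v_t\ge\Slo^\zeta_{t,\tau}v_\tau
  \ge\Slo^\zeta_{t,\tau}\Slo^\zeta_{\tau,s}v_s=\Slo^\zeta_{t,s}v_s .
\]
This proves the claim. Hence $u\le v$, so that $u_t\le\Sup^z_{t,\tau}u_\tau$ for
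$t<\tau$. Thus $u$ is also a relaxed $L_0$-subsolution.
\end{proof}

\begin{lemma}\label{L:continuity}
Every relaxed $L$-solution $u$ satisfies condition {\rm(a)} of
Definition~\ref{D:minimax}.
\end{lemma}

\begin{proof}
Let $K=\cX^{L^*}(t_0,x_0)$. After increasing $L$ or $L^*$, we may assume that
$L=L^*$ and use the notation of Section~\ref{S:comparison}. The tubes are
symmetric in $x$ and $y$, so Proposition~\ref{P:comparison} with $v=u$ gives
\[
  \omega(r):=\sup_{(t,x,y)\in\Delta_r}|u(t,x)-u(t,y)|\to0
  \quad\text{as }r\to0^+ .
\]
Let $(t,x),(\tau,y)\in[t_0,T]\times K$ satisfy $t\le\tau$ and
$\mathbf d_\infty((t,x),(\tau,y))\le r$. It suffices to show that
\begin{equation}\label{modulus}
  |u(t,x)-u(\tau,y)|\le Rr+\omega(r+\rho(r)).
\end{equation}
This is clear if $t=\tau$. If $t<\tau$, every $\bar x\in\cX^L(t,x)$ satisfies
$\|\bar x-y\|_\tau\le r+\rho(r)$, and hence
\[
  |I^0_{t,\tau}(\bar x)+u(\tau,\bar x)-u(\tau,y)|\le Rr+\omega(r+\rho(r)).
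\]
The number $u(t,x)$ lies between the infimum and the supremum of
$I^0_{t,\tau}(\bar x)+u(\tau,\bar x)$ over these $\bar x$, and \eqref{modulus}
follows.
\end{proof}

\begin{lemma}\label{L:switching}
Every non-anticipating relaxed $L$-solution $u$ satisfies condition {\rm(c)} of
Definition~\ref{D:minimax} with the same $L$.
\end{lemma}

\begin{proof}
Fix $(t_0,x_0,z)\in[0,T)\times\cC\times H$, let $K:=\cX^L(t_0,x_0)$, and put
\[
  E(t,x):=I^z_{t_0,t}(x)+u(t,x)-u(t_0,x_0),\qquad(t,x)\in[t_0,T]\times K .
\]
We seek $x\in K$ with $E(\cdot,x)\equiv0$. The function $E$ is non-anticipating
and vanishes at $t=t_0$. By Lemma~\ref{L:continuity}, $\mathbf H(F)$(i), and
Proposition~\ref{P:paths}(iv), it is continuous for the product metric on the
compact set $[t_0,T]\times K$. For $x\in K$ and $t_0\le t<\tau\le T$, adding
$I^z_{t_0,t}(x)-u(t_0,x_0)$ to the inequalities of Definition~\ref{D:relaxed}
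gives
\begin{equation}\label{between}
  \min_{y\in\cX^L(t,x)}E(\tau,y)\le E(t,x)\le\max_{y\in\cX^L(t,x)}E(\tau,y).
\end{equation}

Let $\eps>0$. By uniform continuity, there is a partition
$t_0<t_1<\dots<t_n=T$ such that, for every $x\in K$, the oscillation of
$E(\cdot,x)$ on each $[t_i,t_{i+1}]$ is at most $\eps$. Start with any
$y_0\in K$. Given $y_i$, set $b_i:=E(t_i,y_i)$. If $i<n$, let $y_{i+1}$ minimize
$E(t_{i+1},\cdot)$ over $\cX^L(t_i,y_i)$ when $b_i\ge0$, and maximize it when
$b_i<0$.

The final path $y_n\in K$ agrees with $y_i$ on $[0,t_i]$. Hence
$b_i=E(t_i,y_n)$ and $|b_{i+1}-b_i|\le\eps$. By \eqref{between}, we have
$b_{i+1}\le b_i$ when $b_i\ge0$, and $b_{i+1}\ge b_i$ when $b_i<0$. Since
$b_0=0$, induction gives $|b_i|\le\eps$ for all $i$. Therefore
$|E(t,y_n)|\le2\eps$ for all $t\in[t_0,T]$. As $\eps\to0^+$, these final paths
have a limit point $x\in K$, and $E(\cdot,x)\equiv0$ by continuity.
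\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The function from Lemma~\ref{L:Perron} equals $h$ at time $T$. By
Lemmas~\ref{L:continuity} and~\ref{L:switching}, it is a minimax $L_0$-solution.

Let $u$ and $v$ be any two minimax solutions. For $L$ large enough, both are
minimax $L$-solutions, and hence relaxed $L$-solutions. Fix
$(t_0,x_0)\in[0,T)\times\cC$. By \eqref{characteristic} at $t=t_0$, there are
$x,y\in\cX^L(t_0,x_0)$ with $u(t_0,x_0)=u(t_0,x)$ and $v(t_0,x_0)=v(t_0,y)$. The
triple $(t_0,x,y)$ lies in every tube $\Delta_r$, so
Proposition~\ref{P:comparison} gives $u(t_0,x_0)\le v(t_0,x_0)$. Exchanging $u$
and $v$, and recalling that $u_T=h=v_T$, we conclude that $u=v$.
\end{proof}

\begin{remark}
The uniqueness proof does not use condition (a) of Definition~\ref{D:minimax}.
In fact, (a) follows from (b) and (c) by Lemma~\ref{L:continuity}. Also,
$\mathbf H(F)$(iii) was used only to obtain the bound $m(\lambda\eps^2+\eps)$ in
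Step~4. Its right-hand side may therefore be replaced by
$m(\lambda\|x-y\|_t^2+\|x-y\|_t)$, a weakening already noted in
\cite[Section 5]{BGK}.
\end{remark}

\begin{remark}
In \cite{BGK}, existence and uniqueness of viscosity solutions is deduced from
Theorem~\ref{T:main} and a separate equivalence result
\cite[Theorem 3.2]{BGK}. That equivalence is neither used nor reproved here.
\end{remark}

\appendix

\section{Proof of Proposition \ref{P:paths}}\label{S:appendix}

We use the following textbook results.
\begin{enumerate}
\item[(E1)] The space $W_{pq}(t_0,T)$ embeds continuously in $C([t_0,T],H)$, and
its elements satisfy
$|x(\tau)|^2-|x(t)|^2=2\int_t^\tau\langle x'(s),x(s)\rangle\,ds$ for
$t_0\le t\le\tau\le T$ \cite[Proposition 23.23]{ZeidlerA}.
\item[(E2)] Under $\mathbf H(A)$, for all $\xi\in H$ and $f\in L^q(t_0,T;V^*)$,
there is exactly one $x\in W_{pq}(t_0,T)$ with $x'+A(\cdot,x(\cdot))=f$ a.e.\
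and $x(t_0)=\xi$ \cite[Theorem 30.A]{ZeidlerB}.
\item[(E3)] Since $V$ embeds compactly in $H$, the space $W_{pq}(t_0,T)$ embeds
compactly in $L^p(t_0,T;H)$ \cite[Chapitre 1, Th\'eor\`eme 5.1]{Lions}.
\end{enumerate}
Write $L^2:=L^2(t_0,T;H)$. As $p\ge2$, we have continuous embeddings
$L^p(t_0,T;H)\subset L^2\subset L^q(t_0,T;V^*)$. For $f\in L^2$, let
$x[f]\in\cC$ equal $x_0$ on $[0,t_0]$ and equal the solution from (E2), with
$\xi=x_0(t_0)$, on $[t_0,T]$.

\smallskip
(i) A continuous path belongs to $W_{pq}$ on an interval exactly when it is
$p$-integrable with values in $V$ and is a primitive of a $q$-integrable
$V^*$-valued function there. This property and the bound on $f^x$ are preserved
under restriction to a subinterval and under continuous concatenation.

\smallskip
(ii) Apply (E1) to $x-y$ and use the monotonicity of $A$. The same argument
proves \eqref{energy} for any two paths of the form $x[f]$, $f\in L^2$.

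\smallskip
(iii) Define $\Gamma\colon\cC\to\cC$ by $\Gamma y:=x[f]$, where
$f(s)=L(1+\|y\|_s)e$. For $t\in[t_0,T]$, inequality \eqref{energy} gives
\[
  \tfrac12\|\Gamma y_1-\Gamma y_2\|_t^2
  \le L\,\|\Gamma y_1-\Gamma y_2\|_t\int_{t_0}^t\|y_1-y_2\|_s\,ds .
\]
Thus $\|\Gamma y_1-\Gamma y_2\|_t\le2L\int_{t_0}^t\|y_1-y_2\|_s\,ds$. By
iteration, $\Gamma^n$ is Lipschitz with constant $(2LT)^n/n!$, so it is a
contraction for large $n$. Hence $\Gamma$ has a fixed point, which is the
required path.

\smallskip
(iv) For $x\in K$ and $t\in[t_0,T]$, (E1) and coercivity give
\begin{equation}\label{apriori}
  \tfrac12|x(t)|^2+c_2\int_{t_0}^t\|x(s)\|^p\,ds
  \le\tfrac12|x_0(t_0)|^2+2L\int_{t_0}^t(1+\|x\|_s^2)\,ds .
\end{equation}
Gronwall's lemma, applied to $1+\|x\|_t^2$, shows that $K$ is bounded in $\cC$.
So the functions $f^x$, $x\in K$, are bounded in $L^2$, and \eqref{apriori}
bounds $K$ in $L^p(t_0,T;V)$. The growth condition on $A$ then bounds $K$ in
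$W_{pq}(t_0,T)$.

Let $(x_n)_{n\ge1}$ be a sequence in $K$. By these bounds and (E3), we may pass
to a subsequence along which $f^{x_n}$ converges weakly in $L^2$ to some $f$,
and $x_n$ converges strongly in $L^2$. Put $x:=x[f]$, and let $s_n\in[t_0,T]$
maximize $|x_n(\cdot)-x(\cdot)|$. Along a further subsequence $s_n$ converges,
and then $\mathbf 1_{[t_0,s_n]}(x_n-x)$ converges strongly in $L^2$. By
\eqref{energy},
\[
  \tfrac12\|x_n-x\|_\infty^2
  \le\bigl(f^{x_n}-f,\ \mathbf 1_{[t_0,s_n]}(x_n-x)\bigr)_{L^2}\to0 .
\]
For each $\eps>0$, the set
$\{g\in L^2:|g(s)|\le L(1+\|x\|_s)+\eps\text{ a.e.}\}$ is closed and convex,
hence weakly closed. It contains $f^{x_n}$ for large $n$, so it contains $f$.
Thus $x\in K$ and $f^x=f$.

We have shown that every sequence in $K$ has a subsequence along which
$x_n\to x\in K$ and $f^{x_n}\to f^x$ weakly. This gives both assertions of (iv).
\qed

\end{document}
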